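\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\TG}{\mathsf{TG}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Ad}{\mathsf{Ad}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
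\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\pairs}{\partial_\infty\Gamma^{(2)}}

\title[Spectral rigidity of Margulis spacetimes]{Spectral rigidity of Margulis spacetimes\\ for all semisimple groups and without Zariski density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an affine action with irreducible linear part and no fixed point is determined, infinitesimally and globally, by one coordinate of its marked Margulis invariant spectrum, even if this coordinate is known only modulo $\Z$. The ambient semisimple group and its representation are arbitrary. For Margulis spacetimes of free groups in $\SO(n+1,n)\ltimes\R^{2n+1}$, irreducibility is also necessary. We find all isospectral directions whenever the linear part is completely reducible. As applications we obtain pressure metrics and strict convexity of the constant entropy sections for all these affine groups.
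\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This article asks how much of an affine action can be recovered from its Margulis invariants. Margulis \cite{Mar} introduced these invariants when, answering a question of Milnor, he constructed proper affine actions of non-abelian free groups on $\R^3$. Abels--Margulis--Soifer \cite{AMS} carried the construction over to $\SO(n+1,n)\ltimes\R^{2n+1}$ for odd $n$. Smilga \cite{Smi} extended it to many other groups $\sH\ltimes V$ with $\sH$ semisimple, where the invariant becomes a vector. By Goldman--Labourie--Margulis \cite{GLM} and Ghosh--Treib \cite{GT}, an action with Anosov linear part in $\SO_0(n+1,n)$ is proper exactly when its invariants are uniformly positive or uniformly negative.

Rigidity of the marked Margulis invariant spectrum goes back to Drumm--Goldman \cite{DG}, Charette--Drumm \cite{CD} and Kim \cite{Kim}. Ghosh proved the infinitesimal version in dimension three \cite{Gh1}, and then for proper actions on $\R^{2n+1}$ whose linear part is Anosov and Zariski dense in $\SO_0(n+1,n)$ \cite{Gh2}. He deduced that the pressure form is Riemannian on the constant entropy sections of the moduli space. The article \cite{Gh2} is our starting point. Later Ghosh \cite{Gh3} proved global rigidity for Zariski dense subgroups of $\sH\ltimes V$ with $\sH$ split and $V$ irreducible and self-dual. Without self-duality he needs the linear part, or its Jordan spectrum, as further data. For a fixed Zariski dense linear part, Sambarino \cite{Sam} showed for a large class of representations that the invariants span a cone with non-empty interior. The extension of the pressure metric to other affine groups is described as work in progress in the survey \cite{Gh4}.

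We work in the following setting. Let $V$ be a finite dimensional real vector space, let $\sH\subset\mathsf{SL}(V)$ be the group of real points of a Zariski connected semisimple algebraic group, and let $\sG=\sH\ltimes V$. Let $\sP_\pm$ be opposite proper parabolic subgroups of $\sH$, and let $\varphi\in V^*$ be a non-zero linear form fixed by $\sP_0=\sP_+\cap\sP_-$. We call $h\in\sH$ \emph{proximal} if $h=ama^{-1}$, where $a\in\sH$ and $m\in\sP_0$ contracts the unipotent radical of $\sP_-$. For such $h$, for $u\in V$ and for a continuous homomorphism $\psi:\sP_0\to\R$ we put
\[\nu(h)=\varphi\circ a^{-1},\qquad \alpha(h,u)=\nu(h)(u),\qquad \lambda_\psi(h)=\psi(m).\]
The number $\alpha(h,u)$ is the \emph{Margulis invariant}. It is one coordinate of the vector valued invariant $M(h,u)$, the $\sP_0$-equivariant projection of $a^{-1}u$ to the fixed space $V^0$ of $\sP_0$. Likewise $\lambda_\psi$ is one coordinate of the Jordan projection. In the \emph{classical case}, $\sH=\SO(n+1,n)$, $V=\R^{2n+1}$, the groups $\sP_\pm$ stabilize transverse maximal isotropic subspaces, and $\varphi$ is dual to a unit vector orthogonal to both. There $\alpha$ is the usual Margulis invariant.

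Let $\Gamma$ be any group and $\rho=(\varrho,u):\Gamma\to\sG$ a homomorphism. We always assume that the set $\Gamma_\rho$ of $\gamma$ with $\varrho(\gamma)$ proximal is non-empty. For $\gamma\in\Gamma_\rho$ and a cocycle $U\in Z^1_{\Ad\circ\rho}(\Gamma,\fg)$ we write
\[\alpha_\rho(\gamma)=\alpha(\rho(\gamma)),\qquad \dot\alpha_U(\gamma)=\left.\frac{d}{dt}\right|_{t=0}\alpha\big(e^{tU(\gamma)}\rho(\gamma)\big).\]
We call $U$ \emph{isospectral} if $\dot\alpha_U=0$. Coboundaries are isospectral, and $\rho$ is \emph{infinitesimally rigid} if there are no other isospectral cocycles.

\begin{mainthm}\label{A}
Suppose $\varrho$ is irreducible on $V$ and $\rho(\Gamma)$ fixes no point of $V$. Then $\rho$ is infinitesimally rigid. In fact, $U$ is a coboundary as soon as, for some $\psi$,
\begin{equation}\label{eq:int}
\dot\alpha_U(\gamma)\in\lambda_\psi(\varrho(\gamma))+\Z\quad\text{for all }\gamma\in\Gamma_\rho.
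\end{equation}
\end{mainthm}

No Zariski density, properness or Anosov property is assumed. Already in the classical case this covers new examples, such as the Fuchsian linear parts of \cite{GLM} for $n>1$.

Now let $\Gamma$ be non-elementary, word hyperbolic and virtually torsion free, with stable word length $|\cdot|_\infty$. We call $\rho$ a \emph{Margulis spacetime} if $\varrho$ is $\sP_\pm$-Anosov and $\alpha_\rho\geqslant c\,|\cdot|_\infty$ for some $c>0$. Such actions are proper. In the classical case this is the usual notion, up to replacing $u$ by $-u$, and irreducibility is the exact condition for rigidity.

\begin{mainthm}\label{B}
Suppose $\Gamma$ is free and $\rho$ is a Margulis spacetime in $\sG=\SO(n+1,n)\ltimes\R^{2n+1}$. Then the following are equivalent:
\begin{enumerate}
\item the linear part of $\rho$ is irreducible;
\item $\rho$ is infinitesimally rigid;
\item every Margulis spacetime $\rho':\Gamma\to\sG$ with $\alpha_{\rho'}=\alpha_\rho$ is conjugate to $\rho$ in $\sG$;
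\item the kernel of the pressure form on $H^1_{\Ad\circ\rho}(\Gamma,\fg)$ is the line tangent to the rescalings $(\varrho,tu)$.
\end{enumerate}
\end{mainthm}

We can also say how rigidity fails, for arbitrary $\sG$. Let
\[W=\bigcap_{\gamma\in\Gamma_\rho}\ker\nu(\varrho(\gamma)),\]
a proper $\varrho$-invariant subspace of $V$. If $\varrho$ is completely reducible, we choose the origin so that the Zariski closure of $\rho(\Gamma)$ is $L\ltimes A$, with $L\subset\sH$ reductive and $A\subset V$ a subspace. We regard elements of $\fg$ as affine vector fields on $V$.

\begin{mainthm}\label{C}
\begin{enumerate}
\item Suppose $\Gamma$ is any group and $\varrho$ is completely reducible. A cocycle is isospectral if and only if it is cohomologous to a cocycle $U$ satisfying
\begin{equation}\label{eq:quad}
U(\gamma)(x)\equiv q(x)-q(x-u(\gamma))\pmod W\qquad(\gamma\in\Gamma,\ x\in A)
\end{equation}
for some $L$-equivariant homogeneous quadratic map $q:A\to V/W$.
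\item Suppose $\varrho$ is Anosov and $\Gamma$ has deficiency at least three; for instance, $\Gamma$ is free of rank at least three or a closed orientable surface group. Then $\rho$ is infinitesimally rigid if and only if
\begin{enumerate}
\item $W=0$, which forces $\varrho$ to be completely reducible;
\item no non-zero element of $\fh$ vanishes on $A$; and
\item no non-zero $L$-equivariant homogeneous quadratic map $q:A\to V$ has all its differentials $dq_x$ in $\{X|_A\mid X\in\fh\}$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

The same method gives global rigidity. It removes splitness, self-duality and Zariski density from the results of \cite{Gh3}, and the two ambient groups may differ.

\begin{mainthm}\label{D}
Suppose $\rho_i:\Gamma\to\sH_i\ltimes V_i$, $i=1,2$, are homomorphisms of any group, with $\Gamma'=\Gamma_{\rho_1}\cap\Gamma_{\rho_2}$ non-empty. Suppose $\rho_1$ has irreducible linear part and no fixed point. Then $\rho_1$ and $\rho_2$ are conjugate by an affine isomorphism in each of the following cases:
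\begin{enumerate}
\item $\dim V_2\leqslant\dim V_1$ and $\alpha_{\rho_1}-\alpha_{\rho_2}$ is integer valued on $\Gamma'$;
\item $\rho_2$ also has irreducible linear part and no fixed point, and a non-zero polynomial on $V_1^0\times V_2^0$ vanishes at $(M(\rho_1(\gamma)),M(\rho_2(\gamma)))$ for all $\gamma\in\Gamma'$.
\end{enumerate}
\end{mainthm}

Along the way we remove the hypothesis on root multiplicities from Sambarino's double density theorem \cite[Theorem B]{Sam}; see Corollary \ref{cor:dense}.

Finally, let $\sM(\Gamma,\sG)$ be the space of conjugacy classes of Margulis spacetimes which have irreducible linear part and are smooth points of $\Hom(\Gamma,\sG)$. Let $h_\rho$ be the entropy of $\rho$, the exponential growth rate of its Margulis invariant spectrum.

\begin{mainthm}\label{E}
For every $(\sH,V,\sP_\pm,\varphi)$ the following hold.
\begin{enumerate}
\item $\sM(\Gamma,\sG)$ is an analytic manifold. Its constant entropy sections are analytic hypersurfaces, and the pressure form is Riemannian on each of them.
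\item Suppose $\varrho$ is irreducible, $(\varrho,u_0)$ and $(\varrho,u_1)$ are Margulis spacetimes, and $\rho_t=(\varrho,(1-t)u_0+tu_1)$. Then for $0<t<1$, $\rho_t$ is a Margulis spacetime and
\[\frac1{h_{\rho_t}}\geqslant\frac{1-t}{h_{\rho_0}}+\frac{t}{h_{\rho_1}},\]
with equality if and only if $[u_0]$ and $[u_1]$ are proportional in $H^1_\varrho(\Gamma,V)$.
\end{enumerate}
\end{mainthm}

Two cases are not fully settled here. If $\varrho$ is not completely reducible, we have a criterion for a cocycle to be isospectral (Proposition \ref{prop:crit}) but no formula like \eqref{eq:quad}. Also, our proofs of non-rigidity need a lower bound on the deficiency of $\Gamma$.

The idea of studying the Zariski closure of $(\rho,U)(\Gamma)$ comes from \cite{Gh2}, where it is attributed to Margulis; compare \cite{Kim,Gh3}. Those arguments need a rational expression in the Margulis invariant, which a single coordinate does not provide in general. We use instead the asymptotics of the invariant along sequences $g^k\delta$. This is modelled on Benoist's proof of the non-arithmeticity of Jordan projections \cite{Ben}, \cite[Chapter 7]{BQ}, and related expansions appear in \cite{BCLS,Sam}. Recent work on the reductive case includes \cite{GQX,OS}. Our version, Proposition \ref{prop:key}, holds in every real algebraic group.

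\section{Preliminaries}

Here we fix notation and collect the known results that we use.

\subsection{Algebraic groups}

An algebraic group means the group of real points of a linear algebraic group over $\R$. Let $\cG$ be one and let $g\in\cG$. We write $\hat g\in\cG$ for the hyperbolic factor in the real Jordan decomposition of $g$. It commutes with $g$, its eigenvalues are the moduli of those of $g$, and algebraic homomorphisms preserve it. We need two facts.

\smallskip\noindent\textbf{Levi decomposition} \cite{Mo2}. We have $\cG=L\ltimes N$, with $L$ reductive and $N$ the unipotent radical. Every reductive subgroup is conjugate into $L$ by an element of $N$. In particular, if $l\in L$ is the projection of $g$, then some $N$-conjugate of $g$ has hyperbolic factor $\hat l$.

\smallskip\noindent\textbf{The open cell} \cite[Proposition 2.1.8]{CGP}. Let $\cZ$ be the centralizer of $\hat g$ in $\cG$. Let $\fn^-$ and $\fn^+$ be the sums of the eigenspaces of $\Ad(\hat g)$ with eigenvalues $<1$ and $>1$. Then $(Y,z,X)\mapsto e^Yze^X$ is an isomorphism of varieties from $\fn^-\times\cZ\times\fn^+$ onto a Zariski open subset $\cB\subset\cG$. The reference states this for a cocharacter. One applies it to a cocharacter of the split torus generated by $\hat g$ which has, in a faithful representation, the same eigenspaces as $\hat g$ in the same order.

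\subsection{Margulis invariants}

This subsection justifies the definitions of the introduction and computes the first variation of $\alpha$.

Let $\fu_\pm$ be the Lie algebras of the unipotent radicals of $\sP_\pm$. They are dual $\sP_0$-modules. Let $\sP_0^+$ be the set of $m\in\sP_0$ for which $\Ad(m)|_{\fu_-}$ has spectral radius $<1$. If $h=ama^{-1}$ with $m\in\sP_0^+$, then $a\sP_+$ attracts a dense open subset of $\sH/\sP_+$ under $h$, and $a\sP_-$ does the same under $h^{-1}$. So $h$ determines $a\sP_0$, and $\nu,\alpha,M,\lambda_\psi$ are well defined. The map $(a,m)\mapsto ama^{-1}$ is a submersion on $\sH\times\sP_0^+$. Hence the proximal elements form an open set, on which these functions are analytic.

The centralizer of a proximal element $h$ lies in $a\sP_0a^{-1}$, so it fixes $\nu(h)$. It follows that $h$ is proximal if and only if $\hat h$ is, and that $\nu(h)=\nu(\hat h)$. Since $\nu$ is $\sH$-equivariant and $\nu(h)\circ h=\nu(h)$, the function $\alpha$ is invariant under conjugation in $\sG$. Moreover $\alpha(g)=\nu(h)(gx-x)$ for $g=(h,u)$ and all $x\in V$, and $\alpha(g^k)=k\alpha(g)$ for $k\geqslant1$.

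We identify $Z=(X,Y)\in\fg=\fh\oplus V$ with the vector field $Z(x)=Xx+Y$, so that $(\Ad(g)Z)(x)=hZ(g^{-1}x)$. The tangent group of $\sG$ is $\TG=\sG\ltimes_{\Ad}\fg$. It has $\sH$ as a Levi subgroup, and we write elements of its Lie algebra as pairs $(Z,Z')$. A map $U:\Gamma\to\fg$ is a cocycle exactly when $(\rho,U):\Gamma\to\TG$ is a homomorphism. Conjugating by an element of the subgroup $\fg$ adds a coboundary to $U$. Differentiating the conjugation invariance of $\alpha$ shows that
\[\dot\alpha(g,Z)=\left.\frac d{dt}\right|_{t=0}\alpha(e^{tZ}g)\]
is invariant under conjugation in $\TG$. In particular coboundaries are isospectral.

\begin{lemma}\label{lem:var}
Suppose $g=(h,u)$ with $h$ proximal. Let $\nu=\nu(h)$ and let $V^{\hat h}$ be the fixed space of $\hat h$.
\begin{enumerate}
\item For every $X\in\fh$, the form $\nu\circ X$ vanishes on $V^{\hat h}$.
\item There is $x\in V$ with $gx-x\in V^{\hat h}$. For every such $x$ and all $Z\in\fg$ we have $\dot\alpha(g,Z)=\nu(Z(x))$.
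\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume $\Ad(\hat h)X=rX$. If $r\neq1$, then $XV^{\hat h}$ lies in the $r$-eigenspace of $\hat h$, on which $\nu$ vanishes. If $r=1$, then $e^{tX}$ centralizes $\hat h$ and so fixes $\nu$.

(2) The point $x$ exists because $h-1$ is invertible on the other eigenspaces of $\hat h$. Conjugating by a translation, we assume $x=0$, so $u\in V^{\hat h}$. Let $Z=(X,Y)$. The path $\nu(e^{tX}h)$ stays in the orbit $\sH\nu$, so its derivative at $0$ is $\nu\circ X'$ for some $X'\in\fh$. By (1), $\dot\alpha(g,Z)=\nu(X'u)+\nu(Xu+Y)=\nu(Y)$.
\end{proof}

\subsection{Margulis spacetimes and thermodynamic formalism}\label{ss:thermo}

The material of this subsection is not needed before Subsection \ref{ss:nec}. Whenever Anosov representations appear, $\Gamma$ is non-elementary and word hyperbolic, with a fixed torsion free subgroup $\Gamma_0$ of finite index. Such a subgroup exists if $\Gamma$ is linear, and we take $\Gamma_0=\Gamma$ if $\Gamma$ is torsion free. The space $\pairs$ of pairs of distinct boundary points contains a dense $\Gamma$-orbit, and the pairs $(\gamma_-,\gamma_+)$ of fixed points are dense in it.

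Anosov representations \cite{Lab,GW} form an open set. If $\varrho$ is one, then $\Gamma_\rho$ is the set of elements of infinite order. The limit maps give an equivariant locally H\"older map $\nu_\varrho:\pairs\to V^*$ with $\nu_\varrho(\gamma_-,\gamma_+)=\nu(\varrho(\gamma))$, and they vary analytically, as H\"older maps, with $\varrho$ \cite[Theorem 6.1]{BCLS}. Moreover, the Gromov flow space $\Gamma_0\backslash(\pairs\times\R)$ carries a transitive metric Anosov flow $\phi$, a H\"older reparametrization of the geodesic flow \cite[Sections 4 and 5]{BCLS}. Its periods are comparable to $|\cdot|_\infty$.

As in \cite{GLM,GT,Gh2}, we realize the Margulis invariants as periods. Choose a compactly supported Lipschitz function $b$ on $\pairs\times\R$ whose $\Gamma_0$-translates sum to $1$, and put
\[\sigma(p)=\sum_{\gamma\in\Gamma_0}b(\gamma^{-1}p)\,u(\gamma),\qquad f_\rho(p)=\nu_\varrho(p)\big(\sigma(\phi_1p)-\sigma(p)\big).\]
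Then $\sigma(\gamma p)=\rho(\gamma)\sigma(p)$. Hence $f_\rho$ is a H\"older function on the flow space, and it depends analytically on $\rho$. If $\gamma p=\phi_Tp$ with $T>0$, then $s(t)=\nu_\varrho(p)(\sigma(\phi_tp))$ satisfies $s(t+T)=s(t)+\alpha_\rho(\gamma)$. Therefore
\[\int_0^Tf_\rho(\phi_tp)\,dt=\int_0^1\big(s(t+T)-s(t)\big)\,dt=\alpha_\rho(\gamma).\]

Suppose $\rho$ is a Margulis spacetime. Periodic measures are dense among invariant probability measures, so all of these give $f_\rho$ a positive integral. Hence the average of $f_\rho$ over a long enough flow time is a positive function. It has the same periods, and we use it in place of $f_\rho$. The same flow time works for nearby representations, so Margulis spacetimes form an open set.

\begin{remark}
A Margulis spacetime acts properly. Indeed, suppose the $\gamma_j$ are distinct and $x_j$ and $\rho(\gamma_j)x_j$ are bounded. After passing to a subsequence and multiplying by a fixed element, the pairs of fixed points of $\gamma_j$ converge in $\pairs$ and $|\gamma_j|_\infty\to\infty$. But $\alpha_\rho(\gamma_j)=\nu(\varrho(\gamma_j))(\rho(\gamma_j)x_j-x_j)$ is then bounded, a contradiction. In the classical case the converse holds for Anosov linear parts, up to the sign of $u$ \cite{GT}.
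\end{remark}

Let $R_T(\rho)$ be the set of closed orbits with Margulis invariant at most $T$. For Margulis spacetimes $\rho,\rho'$ define
\[h_\rho=\lim_{T\to\infty}\frac{\log|R_T(\rho)|}{T},\qquad I(\rho,\rho')=\lim_{T\to\infty}\frac1{|R_T(\rho)|}\sum_{\gamma\in R_T(\rho)}\frac{\alpha_{\rho'}(\gamma)}{\alpha_\rho(\gamma)},\]
and $J(\rho,\rho')=h_{\rho'}I(\rho,\rho')/h_\rho$. The results of \cite[Section 3]{BCLS} on positive H\"older functions, applied to $f_\rho$, give the following. Identities between Margulis invariants pass from $\Gamma_0$ to $\Gamma$ by taking powers.

\begin{theorem}[\cite{BCLS}]\label{thm:thermo}
These limits exist, $0<h_\rho<\infty$, and $h$ and $I$ are analytic along analytic families. The number $I(\rho,\rho')$ is the integral of $f_{\rho'}$ against a finite $\phi$-invariant measure depending only on $\rho$. Moreover:
\begin{enumerate}
\item $J(\rho,\rho')\geqslant1$, with equality if and only if $h_\rho\alpha_\rho=h_{\rho'}\alpha_{\rho'}$;
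\item along an analytic path $\rho_t$, the second derivative of $J(\rho_0,\rho_t)$ at $0$ vanishes if and only if $\frac d{dt}\big|_{t=0}h_{\rho_t}\alpha_{\rho_t}(\gamma)=0$ for all $\gamma\in\Gamma_{\rho_0}$.
\end{enumerate}
\end{theorem}

\section{Infinitesimal rigidity}

We first prove a general statement about class functions on Zariski dense groups. It turns conditions on the spectrum into linear conditions on a Lie algebra, which we then solve.

\subsection{Additive class functions}

Let $\Omega$ be a conjugation invariant subset of an algebraic group $\cG$, and let $F:\Omega\to\R^d$ be conjugation invariant. For $g\in\Omega$ we use the notation $\cZ,\fn^\pm,\cB$ of the open cell.

\begin{definition}
$F$ is \emph{additive at} $g$ if there is a continuous homomorphism $\chi:\cZ\to\R^d$ such that, for each compact $C\subset\cZ$ and all large $k$, we have $g^kC\subset\Omega$ and $F=\chi$ on $g^kC$. The \emph{symbol} of $F$ at $g$ is the linear map $\ell:\Lie\cG\to\R^d$ which equals $d\chi$ on $\Lie\cZ$ and vanishes on $\fn^\pm$.
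\end{definition}

Thus $\ell$ is the unique $\Ad(\hat g)$-invariant extension of $d\chi$. Additivity and symbols are compatible with linear combinations and with pullback by algebraic homomorphisms, in particular with restriction to algebraic subgroups containing $g$.

\begin{lemma}\label{lem:add}
Suppose $g\in\TG$ has proximal image $h\in\sH$ and that $\hat g$ lies in the subgroup $\sH$. Then $\lambda_\psi$, $\alpha$ and $\dot\alpha$, viewed as functions on $\TG$, are additive at $g$, and each agrees with its $\chi$ at $g$. For $\alpha$ and $\dot\alpha$ the homomorphism $\chi$ is algebraic, and the symbols are respectively
\[(Z,Z')\mapsto\nu(h)(Z(0))\quad\text{and}\quad(Z,Z')\mapsto\nu(h)(Z'(0)).\]
\end{lemma}

\begin{proof}
Conjugating by $\sH$, we assume $h\in\sP_0^+$. The centralizer of $\hat g=\hat h$ then lies in the tangent group of $\sP_0\ltimes V$. On this group the maps sending $((m,u),Z)$ to $\psi(m)$, $\varphi(u)$ and $\varphi(Z(0))$ are homomorphisms, the third being the derivative of the second. Where $m$ lies in the open set $\sP_0^+$, the first two agree with $\lambda_\psi$ and $\alpha$, so the third agrees with $\dot\alpha$. For compact $C\subset\sP_0$ and large $k$ we have $h^kC\subset\sP_0^+$. This proves additivity. The displayed forms are $\Ad(\hat h)$-invariant and extend $d\chi$.
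\end{proof}

\begin{proposition}\label{prop:key}
Suppose $\Delta\subset\cG$ is a Zariski dense subgroup and $F$ is additive at some $g\in\Delta\cap\Omega$.
\begin{enumerate}
\item If $\chi$ is algebraic, then every polynomial which vanishes on $F(\Delta\cap\Omega)$ vanishes on $\chi(\cZ)$. In particular, if moreover $F=0$ on $\Delta\cap\Omega$, then $\ell=0$.
\item If $d=1$ and $F(\Delta\cap\Omega)\subset\Z$, then $\ell$ vanishes on $[\Lie\cG,\Lie\cG]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define an analytic function on $\cB$ by $f(e^Yze^X)=\chi(z)$. Its differential at the identity is $\ell$. As $\cZ$ normalizes the groups $\exp\fn^\pm$, for $x\in\cB$ we have
\begin{equation}\label{eq:f}
f(e^Yz\,x\,z'e^X)=\chi(z)+f(x)+\chi(z').
\end{equation}
Note that $\Delta\cap\cB$ is Zariski dense in $\cB$.

We claim that for some $0<r<1$ and each $\delta\in\cB$, the element $g^k\delta$ lies in $\Omega$ for large $k$ and
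\begin{equation}\label{eq:asym}
F(g^k\delta)=k\chi(g)+f(\delta)+O(r^k).
\end{equation}
For endomorphisms $S$ of $\fn^-$ and $T$ of $\fn^+$ put
\[\Phi_{S,T}(Y,z,X)=e^{-TX}e^Yz\,e^{-SY}e^X.\]
The map $\Phi_{0,0}$ is a diffeomorphism onto $\cB$. The endomorphisms $S_k=\Ad(g^k)|_{\fn^-}$ and $T_k=\Ad(g^{-k})|_{\fn^+}$ are $O(r^k)$ for some $r<1$. By the implicit function theorem, $\delta=\Phi_{S_k,T_k}(Y_k,z_k,X_k)$ for large $k$, where $z_k$ is within $O(r^k)$ of the $\cZ$-component of $\delta$. Then
\[g^k\delta=e^{-X_k}e^{S_kY_k}\,(g^kz_k)\,e^{-S_kY_k}e^{X_k}.\]
So $g^k\delta$ is conjugate to $g^kz_k$, and $F(g^k\delta)=\chi(g^kz_k)$ for large $k$. This proves the claim.

(1) Let $p$ vanish on $F(\Delta\cap\Omega)$ and let $\delta\in\Delta\cap\cB$. By \eqref{eq:asym}, the polynomial $k\mapsto p(k\chi(g)+f(\delta))$ tends to $0$. It is therefore zero, and $p(f(\delta))=0$. The function $p\circ f$ is regular, so it vanishes on $\cB\supset\cZ$.

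(2) For large $k$ we have $\chi(g)=F(g^{k+1})-F(g^k)\in\Z$. By \eqref{eq:asym}, $f$ is integer valued on $\Delta\cap\cB$. Fix $\delta=e^{Y'}z'e^{X}$ in this set, and let $\beta(Y)=f(e^Xe^Y)$. This is an analytic germ at $0\in\fn^-$ with $\beta(0)=0$. For any $\eta=e^Yze^{X'}\in\Delta\cap\cB$,
\[\delta g^k\eta=e^{Y'}z'\,(e^Xe^{S_kY})\,g^kz\,e^{X'}.\]
For large $k$ this lies in $\cB$, and \eqref{eq:f} shows that $\beta(S_kY)$ is an integer. It tends to $0$. Hence, for all $Y$ in a Zariski dense subset $D\subset\fn^-$, we have $\beta(S_kY)=0$ for large $k$.

We deduce that $\beta=0$. Choose linear coordinates on $\fn^-$ which diagonalize $\Ad(\hat g)$. Composition with $\Ad(\hat g)$ multiplies each monomial by a positive number, its weight. Only finitely many monomials have weight above a given positive bound. Suppose $\beta\neq0$. Let $w$ be the largest weight in its Taylor series, and let the polynomial $P\neq0$ be the sum of the terms of weight $w$. Taylor's formula of sufficiently high order gives
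\[\beta(S_kY)=P(S_kY)+O(s^k)\quad\text{for some }0<s<w.\]
For $k\geqslant0$, $P(S_kY)$ is a finite sum $\sum_jp_j(k)\zeta_j^k$ with polynomials $p_j$ and $|\zeta_j|=w$. Such a sum is $O(s^k)$ only if it vanishes identically. Taking $k=0$, we find that $P$ vanishes on $D$, a contradiction.

Now $e^Xe^{tY}=e^{t\Ad(e^X)Y}e^X$, so by \eqref{eq:f}
\[0=d\beta_0(Y)=\ell(\Ad(e^X)Y)\quad\text{for all }Y\in\fn^-.\]
This identity is polynomial in $X$. As $\delta$ varies it holds on a Zariski dense subset of $\fn^+$, hence everywhere. Differentiating at $X=0$ gives $\ell([\fn^+,\fn^-])=0$. Also $d\chi$ vanishes on $[\Lie\cZ,\Lie\cZ]$. All other brackets among $\fn^-$, $\Lie\cZ$ and $\fn^+$ lie in $\fn^-$ or $\fn^+$, where $\ell$ vanishes.
\end{proof}

\subsection{Isospectral cocycles}

We begin with a criterion which needs no hypothesis on $\rho$. Let $\cG=L\ltimes N$ be the Zariski closure of $(\rho,U)(\Gamma)$. After a conjugation in $\TG$, which does not change $\dot\alpha_U$, we may assume $L\subset\sH$. For $\gamma\in\Gamma_\rho$ let $l_\gamma\in L$ be the projection of $(\rho,U)(\gamma)$. It is proximal, because $\hat l_\gamma$ is conjugate to the hyperbolic factor of $\varrho(\gamma)$. Put
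\[\ell_\gamma(Z,Z')=\nu(l_\gamma)(Z'(0)).\]

\begin{proposition}\label{prop:crit}
The cocycle $U$ is isospectral if and only if every $\ell_\gamma$ vanishes on $\Lie\cG$. If $U$ satisfies \eqref{eq:int}, then every $\ell_\gamma$ vanishes on those $(Z,Z')\in[\Lie\cG,\Lie\cG]$ for which $Z$ has zero linear part.
\end{proposition}

\begin{proof}
Fix $\gamma$, and choose $n\in N$ such that $g=n(\rho,U)(\gamma)n^{-1}$ has $\hat g=\hat l_\gamma$. By Lemma \ref{lem:add}, $\dot\alpha$ is additive at $g$ with symbol $\ell_\gamma$. The group $\Delta=n(\rho,U)(\Gamma)n^{-1}$ is Zariski dense in $\cG$.

If $U$ is isospectral, Proposition \ref{prop:key}(1) shows that $\ell_\gamma$ vanishes on $\Lie\cG$. Conversely, if it does, then $d\chi=0$ on the centralizer of $\hat g$ in $\cG$. This group has finitely many components, so $\dot\alpha_U(\gamma)=\chi(g)=0$.

For the last assertion apply Proposition \ref{prop:key}(2) to $\dot\alpha-\lambda_\psi$. The symbol of $\lambda_\psi$ depends only on the linear part of $Z$.
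\end{proof}

Suppose now that $\varrho$ is completely reducible, so that the Zariski closure $L$ of $\varrho(\Gamma)$ is reductive. The unipotent radical of the Zariski closure of $\rho(\Gamma)$ is then a group $A$ of translations. By the Levi decomposition, this closure is $L\ltimes A$ after a change of origin. The span of $u(\Gamma)$ is $\varrho$-invariant by the cocycle identity, so it equals $A$. The next theorem contains Theorem \ref{C}(1).

\begin{theorem}\label{thm:ker}
Suppose $\varrho$ is completely reducible. Then $U$ is isospectral if and only if, after adding a coboundary, it satisfies \eqref{eq:quad} for an $L$-equivariant homogeneous quadratic map $q:A\to V/W$. If no non-zero vector of $V/W$ has finite $\Gamma$-orbit, then \eqref{eq:int} implies that $U$ is isospectral.
\end{theorem}

\begin{proof}
The Zariski closure $\cG$ of $(\rho,U)(\Gamma)$ is an extension of $L\ltimes A$ by a subspace of $\fg$. A Levi subgroup of the preimage of $L$ is conjugate to $L$ by an element of $\fg$. So, after adding a coboundary to $U$, we have $\cG=L\ltimes N$, where $N\subset A\ltimes\fg$ maps onto $A$. In this situation $l_\gamma=\varrho(\gamma)$.

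Write elements of $\fN=\Lie N$ as $(v,X,Y)$, with $v\in A$ and $(X,Y)\in\fg$. If $U$ is isospectral, Proposition \ref{prop:crit} gives
\begin{equation}\label{eq:Y}
Y\in W\quad\text{for all }(v,X,Y)\in\fN.
\end{equation}
If $U$ only satisfies \eqref{eq:int}, the same proposition shows that the $L$-equivariant map $\fN\to V/W$, $(v,X,Y)\mapsto Y$, vanishes on $[\fl,\fN]$, where $\fl=\Lie L$. Its image is then killed by $\fl$, so it consists of vectors with finite orbit. Under the last hypothesis of the theorem we obtain \eqref{eq:Y} again.

We show that \eqref{eq:Y} implies \eqref{eq:quad}. The bracket of $\fN$ is
\[[(v,X,Y),(v',X',Y')]=(0,0,Xv'-X'v).\]
So $Xv'\equiv X'v\pmod W$ for any two elements of $\fN$. Hence $B(v,v')=Xv'\bmod W$ is a well defined symmetric bilinear map $A\times A\to V/W$, and it is $L$-equivariant. The element $(\rho,U)(\gamma)\varrho(\gamma)^{-1}=((1,u(\gamma)),U(\gamma))$ lies in $N$. It is therefore the exponential of some $(v,X,Y)\in\fN$, which means that $v=u(\gamma)$ and
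\[U(\gamma)(x)=\int_0^1\big(X(x-sv)+Y\big)\,ds=X(x-v/2)+Y.\]
This gives \eqref{eq:quad} with $q(x)=B(x,x)/2$.

Finally, assume \eqref{eq:quad}. Let $\gamma\in\Gamma_\rho$, $\rho(\gamma)=(h,v)$ and $\nu=\nu(h)$. Write $A=A_0\oplus A_1$, where $A_0$ is the fixed space of $\hat h$ and $A_1$ is the sum of its other eigenspaces. Split $v=v_0+v_1$ accordingly. The quadratic form $Q=\nu\circ q$ is invariant under $h$ and $\hat h$, so $A_0$ and $A_1$ are $Q$-orthogonal. Let $y\in A_1$ solve $hy+v_1=y$, and put $x=y+v_0/2$. Then $\rho(\gamma)x-x\in A_0$ and $x-v=hy-v_0/2$. By Lemma \ref{lem:var},
\[\dot\alpha_U(\gamma)=Q(y+v_0/2)-Q(hy-v_0/2)=Q(y)-Q(hy)=0.\qedhere\]
\end{proof}

\subsection{Infinitesimal rigidity: irreducible linear part}

It remains to exclude the quadratic maps. The next lemma says that the first prolongation of $\fh$ vanishes. For orthogonal Lie algebras this is the uniqueness of the Levi-Civita connection, and prolongations of irreducible Lie algebras are classified \cite{KN}. We give a direct proof, using minimal vectors in the sense of Kempf and Ness.

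\begin{lemma}\label{lem:prol}
Suppose $\sH$ acts irreducibly on $V$. Suppose $B:V\times V\to V$ is symmetric and bilinear, with $B(x,\cdot)\in\fh$ for all $x$. Then $B=0$.
\end{lemma}

\begin{proof}
Choose an inner product on $V$ for which $\fh$ is stable under transposition \cite{Mo1}. Let $\fa\subset\fh$ be a maximal abelian space of symmetric elements. After conjugating $\sP_\pm$, we may assume that $\Lie\sP_0$ contains the centralizer of $\fa$ in $\fh$. The reductive group $\sP_0$ fixes $\varphi\neq0$, so it fixes a vector $x\neq0$. The centralizer of $\fa$ kills $x$, and the restricted root spaces send $x$ into weight spaces of non-zero weight. Hence $\fh x\perp x$. It follows that
\begin{equation}\label{eq:min}
\|Xx\|^2-\|X^tx\|^2=\langle[X^t,X]x,x\rangle=0\quad\text{for all }X\in\fh.
\end{equation}

Let $S=B(x,\cdot)\in\fh$. By symmetry $SV\subset\fh x$. Thus $S^tx=0$, and \eqref{eq:min} gives $B(x,x)=Sx=0$. The space of maps $B$ as in the statement is $\sH$-invariant, so $B(ax,ax)=0$ for all $a\in\sH$. Differentiating in $a$ gives $S(\fh x)=0$. Since $S^t\in\fh$ kills $x$, it preserves $\fh x$. Hence $SS^tS=0$, and so $S=0$. By invariance again, $B(ax,\cdot)=0$ for all $a\in\sH$. The vectors $ax$ span $V$.
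\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The invariant subspace $W$ is proper, so $W=0$. As there is no fixed point, $A\neq0$, so $A=V$. The vectors with finite orbit form an invariant subspace. It is proper, because proximal elements have infinite order, so it is zero.

Let $U$ satisfy \eqref{eq:int}. By Theorem \ref{thm:ker} we may assume that $U(\gamma)(x)=q(x)-q(x-u(\gamma))$ on $V$, where $q(x)=B(x,x)/2$ and $B$ is symmetric. The linear part of $U(\gamma)$ is $B(u(\gamma),\cdot)$, and it lies in $\fh$. Since $u(\Gamma)$ spans $V$, Lemma \ref{lem:prol} gives $B=0$. Thus $U=0$.
\end{proof}

\begin{remark}
The proof in \cite{Gh2} ends with an appeal to Whitehead's lemma for $\fg$. This algebra is not semisimple, and $(h,u)\mapsto(0,u)$ is an algebraic cocycle $\sG\to\fg$ which is not a coboundary. Theorem \ref{thm:ker} and Lemma \ref{lem:prol} replace that step.
\end{remark}

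\subsection{Global rigidity and density of the spectrum}

Next we apply Proposition \ref{prop:key} to the Margulis invariants themselves.

\begin{proof}[Proof of Theorem \ref{D}]
Let $L\ltimes N$ be the Zariski closure of $(\rho_1,\rho_2)(\Gamma)$. After changing both origins, $L\subset\sH_1\times\sH_2$. On $\fN=\Lie N$ define $L$-equivariant maps $p_i(Z_1,Z_2)=Z_i(0)\in V_i$. As $\varrho_1$ is irreducible, $N$ acts on $V_1$ by translations and $L$ acts irreducibly. As $\rho_1$ has no fixed point, $p_1$ is onto. As $\varrho_1(\Gamma)$ is infinite, $\fl V_1=V_1$ and $\fl$ kills no non-zero vector of $V_1$.

Fix $\gamma\in\Gamma'$, with projection $(l_1,l_2)\in L$. As in Proposition \ref{prop:crit}, we conjugate the image of $\Gamma$ by an element of $N$ so that the image $g$ of $\gamma$ has hyperbolic factor $(\hat l_1,\hat l_2)$. Lemma \ref{lem:add} then applies at $g$ in both factors.

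(1) Let $\fN'=[\fl,\fN]$, so that $p_1(\fN')=V_1$. By Proposition \ref{prop:key}(2),
\[\nu(l_1)\circ p_1=\nu(l_2)\circ p_2\quad\text{on }\fN'.\]
So the invariant subspace $p_1(\fN'\cap\ker p_2)$ lies in a hyperplane, and is zero. Since $\dim V_2\leqslant\dim V_1$, it follows that $p_1=c\circ p_2$ on $\fN'$ for an $L$-isomorphism $c:V_2\to V_1$. In particular $V_2$ is irreducible, so $N$ acts on it by translations as well. Thus $\fN\subset V_1\oplus V_2$. As $\fl$ kills no non-zero vector of this sum, $\fN=\fN'$ is the graph of $c$. Hence $\rho_1=c\rho_2c^{-1}$. We also record that
\begin{equation}\label{eq:c}
\nu(\varrho_1(\gamma))\circ c=\nu(\varrho_2(\gamma)).
\end{equation}

(2) Here $N$ is a submodule of $V_1\oplus V_2$ which maps onto both irreducible summands. So it is the whole sum or the graph of an $L$-isomorphism. The pair of vector valued invariants is additive at $g$ with algebraic $\chi$, since each of its coordinates is. If $N=V_1\oplus V_2$, then $\chi$ maps the translations in $\cZ$ onto $V_1^0\times V_2^0$. This contradicts Proposition \ref{prop:key}(1). So $N$ is the graph of an isomorphism, which conjugates the two actions.
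\end{proof}

\begin{corollary}\label{cor:dense}
\begin{enumerate}
\item Suppose $\rho$ has irreducible linear part and no fixed point. Then the values of $\alpha_\rho$ generate a dense subgroup of $\R$.
\item Suppose $\sP_\pm$ are minimal, $\sH$ fixes no non-zero vector, and $\rho(\Gamma)$ is Zariski dense in $\sG$. Let $\lambda:\sH\to\fa$ be the Jordan projection. Then the pairs $(\lambda(\varrho(\gamma)),M(\rho(\gamma)))$, $\gamma\in\Gamma_\rho$, generate a dense subgroup of $\fa\times V^0$.
\end{enumerate}
\end{corollary}

\begin{proof}
If a subgroup of a real vector space is not dense, then some non-zero linear form is integer valued on it. Fix $\gamma\in\Gamma_\rho$, and choose the origin so that $\rho(\gamma)$ has its hyperbolic factor in $\sH$. In (1), the symbol of a non-zero multiple of $\alpha$ does not vanish on $V=[\fl,V]$. In (2), a non-zero linear form gives a function $\lambda_\psi+\alpha$, where $\varphi$ is now allowed to be zero. Its symbol is non-zero, while $\fg=[\fg,\fg]$. By Proposition \ref{prop:key}(2), neither function is integer valued on $\rho(\Gamma_\rho)$.
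\end{proof}

For $V=\fh$, the $\fa$-component of $M$ is the variation of the Jordan projection \cite{Sam}. Theorem B of \cite{Sam} gives density for the components of this variation which belong to simple roots of multiplicity one. Part (2) gives it for all components.

\subsection{Failure of rigidity}\label{ss:nec}

We now produce isospectral cocycles when $W\neq0$. Recall that $\Gamma$ has deficiency at least $d$ if it has a finite presentation with at least $d$ more generators than relations. Counting equations then gives
\begin{equation}\label{eq:def}
\dim H^1(\Gamma,E)\geqslant(d-1)\dim E
\end{equation}
for every finite dimensional module $E$. Put $\fk_0=\{X\in\fh\mid XV\subset W\}$ and $\fk=\fk_0\oplus W$. Thus $\fk$ is the $\Gamma$-submodule of $\fg$ formed by the vector fields with values in $W$. By Lemma \ref{lem:var}, every cocycle with values in $\fk$ is isospectral.

\begin{lemma}\label{lem:inj}
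Suppose $\varrho$ is Anosov. Then the kernel of $H^1(\Gamma,\fk)\to H^1(\Gamma,\fg)$ has dimension at most one. It is zero if $\nu(\varrho(\gamma)^{-1})=-\nu(\varrho(\gamma))$ for some $\gamma\in\Gamma_\rho$.
\end{lemma}

\begin{proof}
The kernel is a quotient of $(\fg/\fk)^\Gamma$, and $\fg/\fk$ is an extension of $\fh/\fk_0$ by $V/W$.

Suppose $X\in\fh$ is invariant modulo $\fk_0$, and let $h=\varrho(\gamma)$ be proximal. The form $\nu(h)\circ X$ is fixed by $h$, hence by $\hat h$. It vanishes on $V^{\hat h}$ by Lemma \ref{lem:var}, so it is zero. As $\gamma$ is arbitrary, $X\in\fk_0$. Thus $(\fh/\fk_0)^\Gamma=0$.

Suppose $v\in(V/W)^\Gamma$. The function $p\mapsto\nu_\varrho(p)(v)$ on $\pairs$ is continuous and $\Gamma$-invariant, hence constant. If the constant is zero, then $v=0$ by the definition of $W$. So $\dim(V/W)^\Gamma\leqslant1$. Under the last hypothesis the constant equals its negative, so $(V/W)^\Gamma=0$.
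\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(2)]
We first check that $W=0$ forces complete reducibility. If the Zariski closure of $\varrho(\Gamma)$ is not reductive, it lies in a proper parabolic subgroup $\mathsf Q$ of $\sH$ \cite{BT}. Let $\mu$ be a cocharacter defining $\mathsf Q$. The sum $V_+$ of its positive weight spaces is $\mathsf Q$-invariant, and is non-zero because $\sH\subset\mathsf{SL}(V)$. If $h\in\mathsf Q$ is proximal, the Levi decomposition shows that $\hat h$ commutes with a $\mathsf Q$-conjugate of $\mu$. This conjugate fixes $\nu(h)$ and has positive weights on $V_+$. So $\nu(h)$ vanishes on $V_+$, and $W\neq0$.

Assume (a), (b) and (c), and let $U$ be isospectral. By Theorem \ref{thm:ker} we may assume \eqref{eq:quad}. Then $dq_{u(\gamma)}$ is the restriction to $A$ of the linear part of $U(\gamma)$. Since $u(\Gamma)$ spans $A$, (c) gives $q=0$. Then (b) gives $U=0$.

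Conversely, let $\rho$ be infinitesimally rigid. If $W\neq0$, then $\dim H^1(\Gamma,\fk)\geqslant2$ by \eqref{eq:def}. By Lemma \ref{lem:inj}, some isospectral cocycle is then not a coboundary. This proves (a).

The fields vanishing on $A$ form a submodule $\fh_A\subset\fg$. It maps isomorphically onto a direct summand of the quotient module $\fh$, because $L$ is reductive. So $H^1(\Gamma,\fh_A)$ injects into $H^1(\Gamma,\fg)$. Its classes are isospectral by Theorem \ref{thm:ker}, so \eqref{eq:def} gives $\fh_A=0$. This is (b).

Finally, let $q$ be an equivariant homogeneous quadratic map with differentials as in (c). Write $(g_*q)(x)=hq(g^{-1}x)$ for $g=(h,v)\in L\ltimes A$. The affine map $q-\rho(\gamma)_*q=q-q(\cdot-u(\gamma))$ extends from $A$ to a unique field $U(\gamma)\in\fg$. This defines a cocycle, which is isospectral by Theorem \ref{thm:ker}. So $U(\gamma)=Z-\Ad(\rho(\gamma))Z$ for some $Z\in\fg$. Then $q-Z|_A$ is invariant under $\rho(\Gamma)$, hence under the translations by $A$. It is therefore constant, and $q=0$.
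\end{proof}

\begin{proof}[Proof of the equivalence of (1), (2) and (3) in Theorem \ref{B}]
Assume (1). As $\alpha_\rho\neq0$, there is no fixed point, and Theorem \ref{A} gives (2). Let $\rho'$ be as in (3). By Theorem \ref{D}(1), after conjugating by translations we have $\rho=c\rho'c^{-1}$ for a linear map $c$ satisfying \eqref{eq:c}. Let $c^*$ be its adjoint for the form of signature $(n+1,n)$. The map $c^*c$ commutes with an irreducible group, and it has a real eigenvalue because $\dim V$ is odd. So it is a scalar. Both covectors in \eqref{eq:c} have norm one, so $c^*c=1$. If $\det c=-1$, then $-c\in\sH$, and the equivariance of $\nu$ gives \eqref{eq:c} with the opposite sign. Hence $c\in\sH$, which proves (3).

Now assume that $\varrho$ preserves a subspace $0\neq E\neq V$, and identify $V^*$ with $V$. For a proximal element $h$ the eigenvalue $1$ is simple, with unit eigenvector $\nu(h)$. Hence $\nu(\varrho(\gamma))\in E\cup E^\perp$ for all $\gamma\in\Gamma_\rho$. By continuity, $\nu_\varrho$ takes values in $E\cup E^\perp$. Since $\pairs$ contains a dense orbit, all its values lie in one of these two proper subspaces. So $W\neq0$.

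Moreover $\nu(\varrho(\gamma)^{-1})=\pm\nu(\varrho(\gamma))$. The plus sign would give $\alpha_\rho(\gamma^{-1})=-\alpha_\rho(\gamma)$, against positivity. By Lemma \ref{lem:inj} and \eqref{eq:def}, some cocycle $U$ with values in $\fk$ is not a coboundary in $\fg$. So (2) fails.

Put $\rho_t(s)=e^{tU(s)}\rho(s)$ for $s$ in a free basis of $\Gamma$. All the $\rho_t$ induce the same affine action on $V/W$. Hence the unit covector $\nu(\varrho(\gamma))$ is fixed by $\varrho_t(\gamma)$. On an interval around $0$ where $\varrho_t$ is Anosov, it equals $\nu(\varrho_t(\gamma))$ by continuity. So these $\rho_t$ are Margulis spacetimes with $\alpha_{\rho_t}=\alpha_\rho$. The conjugacy class of $\rho$ is an orbit of an algebraic action, hence an embedded submanifold, and its tangent space consists of the coboundaries. It cannot contain a path with tangent $U$. So (3) fails.
\end{proof}

\begin{remark}
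The proof shows that (1) implies (2) and (3) for every $\Gamma$, and that (2) implies (1) when the deficiency is at least two. Reducible Margulis spacetimes exist for every odd $n\geqslant3$. Start from one in dimension three, lift its linear part to $\mathsf{SL}(2,\R)$, and add $(n-1)/2$ copies of the linear action on $\R^2\oplus(\R^2)^*$.
\end{remark}

\section{Pressure form and convexity}

With rigidity in hand we follow the plan of \cite{Gh1,Gh2}, now for arbitrary $\sG$ and $\varphi$.

\subsection{The kernel of the pressure form}

Let $\rho=(\varrho,u)$ be a Margulis spacetime which is a smooth point of $\Hom(\Gamma,\sG)$. By this we mean that, near $\rho$, evaluation on $r$ generators identifies $\Hom(\Gamma,\sG)$ with an analytic submanifold of $\sG^r$. Tangent vectors at $\rho$ are cocycles. If $\Gamma$ is free, every point is smooth and every cocycle is a tangent vector.

The function $J(\rho,\cdot)$ has a minimum at $\rho$. Its Hessian $\pr_\rho$ is the \emph{pressure form}. It is positive semi-definite and invariant under conjugation. Let $U_\rho=(0,u)$ be the tangent vector to the path $(\varrho,(1+t)u)$, so that $\dot\alpha_{U_\rho}=\alpha_\rho$.

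\begin{proposition}\label{prop:pr}
The kernel of $\pr_\rho$ is the direct sum of $\R U_\rho$ and the space of isospectral tangent vectors.
\end{proposition}

\begin{proof}
Take an analytic path through $\rho$ with tangent $U$, and denote derivatives at $0$ by dots. By Theorem \ref{thm:thermo}(2), $\pr_\rho(U,U)=0$ if and only if $\dot h\,\alpha_\rho+h_\rho\dot\alpha_U=0$. This implies that $\dot\alpha_U=c\,\alpha_\rho$ for a constant $c$.

Conversely, suppose $\dot\alpha_U=c\,\alpha_\rho$. Then $\dot f-cf_\rho$ has zero periods, so it has zero integral against every invariant measure, and $\dot I=c$. As $\dot J=0$, we get $\dot h=-ch_\rho$, so $\pr_\rho(U,U)=0$.

Thus $U$ is in the kernel exactly when $U-cU_\rho$ is isospectral for some $c$. The sum is direct because $\alpha_\rho\neq0$.
\end{proof}

In particular the pressure form descends to cohomology classes, and (2) and (4) in Theorem \ref{B} are equivalent. This completes the proof of that theorem.

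\subsection{Constant entropy sections}

We finish with the geometry of the moduli space.

\begin{proof}[Proof of Theorem \ref{E}]
(1) Irreducibility is an open condition, so the representations in question form an analytic manifold. We show that $\sG$ acts freely and properly on it.

An element centralizing $\rho(\Gamma)$ centralizes its Zariski closure $L\ltimes V$. So it is a translation by an $L$-fixed vector, and it is trivial.

Suppose $\rho_j\to\rho$ and $\rho_j'=g_j\rho_jg_j^{-1}\to\rho'$ in this manifold, with $g_j=(a_j,v_j)$. Every limit point of $a_j/\|a_j\|$ is a non-zero intertwiner of irreducible representations, hence invertible. As $\det a_j=1$, the $a_j$ stay in a compact subset of $\sH$. Then
\[v_j-\varrho'_j(\gamma)v_j=u'_j(\gamma)-a_ju_j(\gamma)\]
is bounded for each $\gamma$. Since $\varrho'$ fixes no non-zero vector, $v_j$ is bounded.

Hence $\sM(\Gamma,\sG)$ is an analytic manifold, whose tangent vectors are tangent cocycles modulo coboundaries. By Theorem \ref{A} and Proposition \ref{prop:pr}, the kernel of the pressure form is $\R[U_\rho]$. From the definition, $h_{(\varrho,tu)}=h_\rho/t$ for $t>0$, so $dh(U_\rho)=-h_\rho\neq0$. The level sets of $h$ are therefore analytic hypersurfaces transverse to the kernel, and the pressure form is positive definite on them.

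(2) We have $\alpha_{\rho_t}=(1-t)\alpha_{\rho_0}+t\alpha_{\rho_1}$, so $\rho_t$ is a Margulis spacetime. By Theorem \ref{thm:thermo}(1),
\[1=I(\rho_t,\rho_t)=(1-t)I(\rho_t,\rho_0)+tI(\rho_t,\rho_1)\geqslant(1-t)\frac{h_{\rho_t}}{h_{\rho_0}}+t\,\frac{h_{\rho_t}}{h_{\rho_1}}.\]
Equality forces $h_{\rho_0}\alpha_{\rho_0}=h_{\rho_1}\alpha_{\rho_1}$. Then $(\varrho,h_{\rho_0}u_0-h_{\rho_1}u_1)$ has zero spectrum, so it has a fixed point by Corollary \ref{cor:dense}(1). This means that $h_{\rho_0}[u_0]=h_{\rho_1}[u_1]$. Conversely, proportional classes give equality, because $1/h$ is homogeneous of degree one in $[u]$.
\end{proof}

In particular, suppose two Margulis spacetimes have the same irreducible linear part, the same entropy $k$, and non-cohomologous translation parts. Then the open segment between them consists of Margulis spacetimes of entropy less than $k$.

\end{document}
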